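\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{\textbf{Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{\textbf{Necessary and sufficient conditions for smoothing effects
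on symmetric spaces of arbitrary rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the time-global smoothing effects of dispersive equations
with invariant symbols on symmetric spaces of noncompact type.
For weights such as $\jp{x}^{-\delta}$, the homogeneous and the inhomogeneous
estimates hold if and only if they hold for the Euclidean Dirichlet problem in
the Weyl chamber, and if and only if they hold on the Euclidean space whose
dimension is the pseudo-dimension. The rank is arbitrary, the symbols are only
measurable, and no frequency cut-off is needed.
For every radially nonincreasing weight we also compute the best constant in
the homogeneous estimate, up to a factor depending only on the space.
The proofs rest on a Plancherel--P\'olya inequality and a factorization of
the squared norm of the Helgason Fourier transform.
\end{abstract}

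\section{Introduction}
Let $X=G/K$ be a Riemannian symmetric space of noncompact type, of dimension
$n$ and of any real rank $l$. We study the problem
\begin{equation}\label{eq:IVP}
D_tu-a(D)u=f(t,x)\quad\text{in }\R\times X,\qquad
u(0,x)=\varphi(x)\quad\text{in }X,
\end{equation}
where $D_t=-i\partial_t$ and $a(D)$ is a $G$-invariant Fourier multiplier
with a real symbol. Our aim is to decide exactly which weighted
$L^2(\R\times X)$ estimates its solutions satisfy.

We begin with earlier work. On Euclidean spaces, time-global smoothing
estimates with the weights $\jp{x}^{-\delta}=(1+|x|^2)^{-\delta/2}$ or
$|x|^{-\delta}$ were obtained by Kato and Yajima \cite{KY}, Ben-Artzi and
Klainerman \cite{BK}, Sugimoto \cite{Su} and Chihara \cite{Ch}, among others.
Ruzhansky and Sugimoto introduced comparison principles \cite{RS1}, and proved
that $|\nabla a|^{1/2}(D)$ is gained for every real polynomial $a$ \cite{RS2}.
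For best constants with radial symbols see Bez and Sugimoto \cite{BS}.

On symmetric spaces of rank one, Kaizuka \cite[Theorem 1.2]{K1} showed that a
smoothing estimate on the line implies one on $X$. His weighted norms are
defined through the Radon transform, and his inhomogeneous estimate omits the
low frequencies. In \cite{K2} he proved resolvent and smoothing estimates for
elliptic multipliers in any rank, and found that the order allowed at low
frequency is bounded by the pseudo-dimension $\nu$. Kumar, Ruzhansky and
Zhang \cite{KRZ} extended the comparison principles to $X$ and enlarged the
ranges of exponents for $a=|\lambda|^m$. In particular they proved
\begin{equation}\label{eq:KRZ}
\big\||x|^{\alpha-1}|D|^{\alpha}e^{it|D|^2}\varphi\big\|_{L^2(\R\times X)}
\le C\|\varphi\|_{L^2(X)},\qquad 1-\tfrac12\min\{n,\nu\}<\alpha<\tfrac12,
\end{equation}
where $|x|$ is the distance from the origin $o$. Related results are the Pitt
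inequalities of Rana and Ruzhansky \cite{RR} and the estimates for perturbed
Schr\"odinger equations on hyperbolic space in \cite{LLOS}.
Thus the known transference goes in one direction and is limited to rank one,
while the results in higher rank concern particular classes of symbols and
power weights.

To state our results we fix some notation; see also Section \ref{PRE}.
Let $\fa\simeq\fa^*\simeq\R^l$ be a Cartan subspace, $W$ the Weyl group,
$\fa^*_+$ the positive chamber and $\Sigma_0^+$ the set of positive
indivisible roots. Then $\nu=l+2|\Sigma_0^+|$.
Let $\mu_X$ be the Plancherel measure on $\fa^*$.
The indivisible roots form a reduced root system. Hence there is a compact
semisimple Lie algebra $\fu$ with this root system and with Cartan subalgebra
$\fa$, and the inner product of $\fa$ extends to an inner product on $\fu$
invariant under the adjoint group $U$. As a Euclidean space, $\fu=\R^\nu$.

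A \emph{symbol} is a $W$-invariant measurable function on $\fa^*$.
It is determined almost everywhere by its restriction to $\fa_+^*$, which is
arbitrary. It defines Fourier multipliers on $X$, on $\fa$ and, through its
$U$-invariant extension, on $\fu$. For example, the symbol $a_0(|\lambda|)$
gives $a_0(\sqrt{-\Delta})$ on $\R^\nu$.

\begin{Def}
A weight is a nonincreasing function $V:(0,\infty)\to[0,\infty)$ tending to
$0$ at infinity. We also write $V$ for $V(|x|)$. A weight is $L$-moderate if
$0<V(r)\le LV(2r+1)$ for all $r>0$.

Let $a,p,q$ be symbols, with $a$ real and $q$ polynomially bounded.
For $Y=X,\fu,\fa$, let $\sS_Y(V,a,p)$ and $\sJ_Y(V,a,q)$ be the least
constants in $[0,\infty]$ such that
\begin{align*}
\big\|V^{1/2}p(D)e^{ita(D)}\varphi\big\|_{L^2(\R\times Y)}^2
&\le \sS_Y\|\varphi\|^2_{L^2(Y)},\\
\Big\|V^{1/2}q(D)\int_0^te^{i(t-t')a(D)}f(t')\,dt'\Big\|_{L^2(\R\times Y)}
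&\le \sJ_Y\|V^{-1/2}f\|_{L^2(\R\times Y)}
\end{align*}
for all $\varphi$ in the domain of $p(D)$ and all
$f\in C_c^\infty(\R\times Y)$.
A superscript $\natural$ indicates that only invariant data are allowed
($K$-invariant on $X$, $U$-invariant on $\fu$). We write $\sS_\odd,\sJ_\odd$
for the constants on $\fa$ for odd data, that is,
$\varphi(sH)=(\det s)\varphi(H)$ for $s\in W$.
\end{Def}

Odd data describe the Dirichlet problem in the chamber.
Our main theorem is the following.

\begin{Thm}\label{Thm:main}
Let $L\ge1$. The constants implied below depend only on $X$ and $L$.

$\mathrm{(i)}$ If $V(0+)\le LV(1)$, then for all $a$ and $p$
\[
\sS_X(V,a,p)\asymp\sS_X^\natural(V,a,p)\asymp\sS_\fu(V,a,p)
\asymp\sS_\odd(V,a,p).
\]

$\mathrm{(ii)}$ If $V$ is $L$-moderate, then for all $a$ and $q$
\[
\sJ_X(V,a,q)\asymp\sJ_X^\natural(V,a,q)\asymp\sJ_\fu(V,a,q)
\asymp\sJ_\odd(V,a,q).
\]
\end{Thm}

Both parts apply to $V=\jp{r}^{-2\delta}$ for every $\delta>0$. So the
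validity of these estimates does not depend on the root multiplicities. In rank
one they are exactly the estimates that hold on $\R^3$ for radial symbols.

The homogeneous constant can be computed for every weight, including singular
ones. Let $\cD_k$, $k\in\mathbb Z$, be the set of half-open dyadic cubes of
side $2^{-k}$ in $\fa^*$, and put
\[
v_Q=v_k=V(2^k)-V(2^{k+1})\qquad(Q\in\cD_k).
\]

\begin{Thm}\label{Thm:test}
Let $V$ be any weight and $p\in L^2_{\mathrm{loc}}(\mu_X)$. For a bounded open
interval $I$ put $d\tau_I=|p|^21_{a^{-1}(I)}\,d\mu_X$. Then, with constants
depending only on $X$,
\[
\sS_X(V,a,p)\asymp\sS_X^\natural(V,a,p)\asymp
\sup_{I,Q_0}\frac1{|I|\,\tau_I(Q_0)}
\sum_{Q\subset Q_0}v_Q\frac{\tau_I(Q)^2}{\mu_X(Q)},
\]
where $Q$ and $Q_0$ are dyadic cubes and $0/0=0$.
\end{Thm}

The first application covers all formally self-adjoint invariant differential
operators, elliptic or not.

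\begin{Cor}\label{Cor:poly}
Let $a$ be a real $W$-invariant polynomial of degree $d\ge1$.

$\mathrm{(i)}$ For every weight,
$\sS_X(V,a,|\nabla a|^{1/2})\le C_X\,d\int_0^\infty V(r)\,dr$.

$\mathrm{(ii)}$ Let $\xi$ be a $C^1$ vector field on $\fa_+^*$ with
$|\xi|\le1$ and
$|\nabla\xi(\lambda)|\le1+\operatorname{dist}(\lambda,\partial\fa_+^*)^{-1}$,
and let $q=\jp{\xi,\nabla a}$ on $\fa_+^*$. Then
$\sJ_X(\jp{r}^{-2\delta},a,q)\le C_{X,\delta}\,d$ for every $\delta>1/2$.
\end{Cor}

For the second application, let $\eta$ be a Lipschitz symbol, positively
homogeneous of degree one and positive off the origin, for instance
$\eta=|\lambda|$. Put
\[
\kappa(r)=r^{\nu-1}(1+r)^{n-\nu},\qquad
\Theta_V(r)=\int_0^\infty V(s)\min\Big\{1,\frac{\kappa(r)}{\kappa(1/s)}\Big\}ds .
\]

\begin{Cor}\label{Cor:ell}
$\mathrm{(i)}$ Let $a_0\in C^1(0,\infty)$ with $a_0'>0$, and let $p_0$ be
measurable. For every weight, with constants depending only on $X$ and $\eta$,
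\[
\sS_X\big(V,a_0(\eta),p_0(\eta)\big)\asymp
\esssup_{r>0}\frac{|p_0(r)|^2}{a_0'(r)}\,\Theta_V(r).
\]

$\mathrm{(ii)}$ Let $m,\sigma,\delta>0$,
$V(r)=r^{-2\sigma}\jp{r}^{2\sigma-2\delta}$ and
$q=\eta^{m-2\delta}\jp{\eta}^{2\delta-2\sigma}$. The estimate
\begin{equation}\label{eq:res}
\sup_{z\notin\R}\big|\big(q(D)(\eta(D)^m-z)^{-1}f,f\big)\big|
\le C\|V^{-1/2}f\|_{L^2(X)}^2
\end{equation}
holds for all compactly supported $f\in L^2(X)$, the form being an absolutely
convergent integral over $\fa^*$, if and only if
\begin{equation}\label{eq:range}
1/2<\sigma<n/2,\qquad 1/2<\delta<\nu/2 .
\end{equation}
This is also the exact range in which $\sS_X(V,\eta^m,q^{1/2})<\infty$.
\end{Cor}

\begin{Rem}
(i) The hypotheses of \cite[Theorem 1.2]{K1} imply $\sS_\fa<\infty$,
respectively $\sJ_\fa<\infty$, for the even extensions from $\fa_+^*$ of the
symbols used there, the cut-off being included in $q$. To see this, separate
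positive and negative frequencies and reflect. Theorem \ref{Thm:main} asks only
for odd data. This is strictly weaker: for $l=1$, $a=\lambda^2$, $p=1$ and
$V=\jp r^{-2}$ we have $\sS_\fa=\infty$ and $\sS_X<\infty$.
Like \cite{K2,KRZ}, we use geometric weights rather than the norms of
\cite{K1}. This is unavoidable. Proposition \ref{Prop:Radon} extends the
theorem of \cite{K1} to every rank in its own norms, and shows that in those
norms the condition $\sS_\fa<\infty$ is necessary.

(ii) For $l=1$ and $\xi=1$, Corollary \ref{Cor:poly}(ii) is the inhomogeneous
estimate of \cite[Corollary 1.3]{K1}, with geometric weights and without the
cut-off. Part (i) includes the endpoint weights $V=R^{-1}1_{(0,R]}$, uniformly
in $R>0$.

(iii) For $m=2$ and $\sigma=\delta=1-\alpha$, Corollary \ref{Cor:ell}(ii)
shows that the range in \eqref{eq:KRZ} is exact on every $X$. It also bounds the
whole resolvent, whereas \eqref{eq:KRZ} amounts to a bound for its imaginary
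part. The range $1-\nu/2<\alpha<1/2$ is conjectured in the arXiv version of
\cite{KRZ}, and stated there for the hyperbolic plane. It fails when $n<\nu$,
for the elementary reason that $|x|^{2\alpha-2}$ must be locally integrable.
By \eqref{eq:range}, it is the correct range for the exponent at infinity.
\end{Rem}

Several ideas in the proofs come from elsewhere. The testing condition in
Theorem \ref{Thm:test} is of the kind found by Kerman and Sawyer \cite{KS} for
Euclidean trace and weighted Fourier inequalities. Lemma \ref{Lem:PP} is a
weighted form of the classical Plancherel--P\'olya inequality.
The factorization in Lemma \ref{Lem:fac}, which handles multipliers that are
not positive, combines Meyer's telescoping argument \cite{Me} with division by
a positive potential, a device used by Maz'ya and Verbitsky \cite{MV}.

Section \ref{PRE} collects the facts we quote. Section \ref{WL2} studies the
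Fourier transform on weighted spaces. Theorems \ref{Thm:main} and
\ref{Thm:test} are proved in Section \ref{TGSE}, and the corollaries in
Section \ref{APP}.

\section{Preliminaries}\label{PRE}
From now on $Y$ is $X$ or $\fu$, and $B_R$ is the closed ball of radius $R$
about the origin. A function on $\fa^*$ has \emph{spectrum in $B_R$} if its
inverse Euclidean Fourier transform is supported in $B_R\subset\fa$.
We put $\phi_R=R^l\phi(R\,\cdot)$. We fix a function $\psi$ with $\psi(0)=1$
which is the Fourier transform of a nonnegative radial function in
$C_c^\infty(B_1)$. Thus $\psi$ is real and $|\psi|\le1$.

Let $B$ be the Furstenberg boundary of $X$, $db$ its $K$-invariant probability
measure, $A(x,b)\in\fa$ the composite distance, $\rho$ the half sum of the
positive roots with multiplicities $m_\alpha$, and $\boldsymbol c$
Harish-Chandra's function. Put
$\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\jp{\alpha,\lambda}$ and
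\begin{align*}
\F f(\lambda,b)&=\int_Xe^{(-i\lambda+\rho)(A(x,b))}f(x)\,dx\quad(b\in B),
&\omega_X&=c_X|\boldsymbol c|^{-2},&&\text{if }Y=X,\\
\F f(\lambda,b)&=\hat f(b\cdot\lambda)\quad(b\in U),
&\omega_\fu&=c_\fu\varpi^2,&&\text{if }Y=\fu .
\end{align*}
We regard $\F f$ as a function on $\fa^*$ with values in $L^2(B)$ or $L^2(U)$,
and we identify scalars with constant functions of $b$. Let
$d\mu_Y=\omega_Y\,d\lambda$. The index $Y$ is often dropped.

\begin{Lem}\label{Lem:F}
For suitable constants $c_X,c_\fu>0$ the following hold.

$\mathrm{(i)}$ $\|f\|_{L^2(Y)}^2=\int\|\F f\|^2d\mu$, and
$\F M(D)f=M\F f$ for symbols $M$. If $f$ is invariant, then $\F f$ is scalar
and $W$-invariant.

$\mathrm{(ii)}$ If $f\in L^2(Y)$ is supported in $B_R$, then $\F f$ is smooth
and has spectrum in $B_R$. Moreover $\|\F f(\lambda)\|$ is $W$-invariant and is
at most $C_R\|f\|_{L^1}$.

$\mathrm{(iii)}$ If a polynomially bounded symbol $g\in L^2(\mu)$ has spectrum
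in $B_R$, then $g=\F f$ for an invariant $f\in L^2(Y)$ supported in $B_R$.

$\mathrm{(iv)}$ $\sS_\fu^\natural=\sS_\odd$ and $\sJ_\fu^\natural=\sJ_\odd$.
\end{Lem}

\begin{proof}
Let $Y=X$. Part (i) is the Plancherel theorem \cite[Chapter III]{H2}.
Part (ii) follows from $|A(x,b)|\le|x|$ and from the formula
\[
\|\F f(\lambda)\|^2=\iint_{G\times G}f(g\cdot o)\overline{f(g'\cdot o)}
\,\varphi_\lambda(g^{-1}g')\,dg\,dg'
\]
(see \cite[Chapter III, Theorem 1.1]{H2}), since the spherical function
$\varphi_\lambda$ is $W$-invariant in $\lambda$.
By the Paley--Wiener theorem \cite[Chapter IV, Theorem 7.1]{H1}, every
$W$-invariant Schwartz function with spectrum in $B_R$ is the transform of a
$K$-invariant smooth function supported in $B_R$. For (iii), apply this to
$\psi(\varepsilon\,\cdot)g$ and let $\varepsilon\to0$.

Let $Y=\fu$. Part (i) follows from Weyl's integration formula, and (ii) from the
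definition. By Weyl's formula a multiple of $f\mapsto\varpi f|_\fa$ is unitary
from the invariant functions in $L^2(\fu)$ onto the odd functions in $L^2(\fa)$.
By Harish-Chandra's formula \cite{HC}, the Fourier transform of
$\varpi f|_\fa$ is a constant multiple of $\varpi\hat f|_\fa$. This gives (iii).
The unitary map commutes with radial weights and with all multipliers.
In particular it commutes with the powers of the Laplacian, so it matches the
test functions. This gives (iv).
\end{proof}

Put $d_\alpha=m_\alpha+m_{2\alpha}$ if $Y=X$, and $d_\alpha=2$ if $Y=\fu$.
The Gindikin--Karpelevi\v c formula gives (see the proof of
\cite[Lemma 2.7]{K1})
\begin{equation}\label{eq:GK}
\omega_X(\lambda)=\omega_\fu(\lambda)\prod_{\alpha\in\Sigma_0^+}
\beta_\alpha(\jp{\alpha,\lambda})^2,\qquad
|\beta_\alpha^{(j)}(s)|\le C_j\jp s^{-j}\beta_\alpha(s),
\end{equation}
where $\beta_\alpha(s)\asymp\jp s^{(m_\alpha+m_{2\alpha})/2-1}$.
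The function $\gamma_\alpha(s)=s^2(1+s)^{d_\alpha-2}$ is increasing and
doubling on $(0,\infty)$, and
$\omega\asymp\prod\gamma_\alpha(|\jp{\alpha,\lambda}|)$. For $R>0$ define
\[
\omega_R(\lambda)=\omega_{Y,R}(\lambda)
=\prod_{\alpha\in\Sigma_0^+}\gamma_\alpha\big(|\jp{\alpha,\lambda}|+1/R\big).
\]
The set $E_{\epsilon}$ of points within distance $\epsilon/R$ of a wall fills a
proportion $O(\epsilon)$ of any cube $Q$ of side $1/R$, and
$\omega_R\le C_\epsilon\omega$ outside $E_\epsilon$. Hence, for some $N_0$ and
uniformly in $R$,
\begin{equation}\label{eq:om}
\omega\lesssim\omega_R,\qquad
\omega_R(\lambda)\lesssim\jp{R(\lambda-\lambda')}^{N_0}\omega_R(\lambda'),\qquad
\mu(Q)\asymp R^{-l}\omega_R(\lambda)\quad(\lambda\in Q).
\end{equation}
Minkowski's inequality then gives
\begin{equation}\label{eq:conv}
\|g*\phi_{R'}\|_{L^2(\omega_R)}\lesssim
\|\jp{\cdot}^{N_0}\phi\|_{L^1}\|g\|_{L^2(\omega_R)}\qquad(R'\ge R).
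\end{equation}
We fix $\zeta(\lambda)=\jp\lambda^{-N_0-l-1}$.

Finally we quote two theorems.

\begin{Thm}[{Kato \cite{Ka}; see \cite[Theorem XIII.25]{ReS}}]\label{Thm:Kato}
Let $P$ be a self-adjoint operator and $\Lambda$ a bounded operator on a Hilbert
space. Then, with $I$ running over the bounded open intervals,
\[
\sup_{\|\varphi\|=1}\int_\R\|\Lambda e^{itP}\varphi\|^2dt
=2\pi\sup_I|I|^{-1}\|1_I(P)\Lambda^*\|^2 .
\]
\end{Thm}

\begin{Thm}[{Dyadic Carleson embedding; see \cite{NTV}}]\label{Thm:Car}
Let $\tau$ be a locally finite Borel measure on $\R^l$, and let $b_Q\ge0$ be
indexed by the dyadic cubes. The least $C$ such that
$\sum_Qb_Q|\int_Qg\,d\tau|^2\le C\|g\|_{L^2(\tau)}^2$ for all $g$ lies between
$C_0$ and $4C_0$, where
$C_0=\sup_{Q_0}\tau(Q_0)^{-1}\sum_{Q\subset Q_0}b_Q\tau(Q)^2$.
\end{Thm}

\section{The Fourier transform on weighted $L^2$-spaces}\label{WL2}
We write $\|f\|_V^2=\int_Y|f|^2/V$, with $0/0=0$. Indices with $v_k=0$ are
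omitted from all sums.

Suppose that a weight has the form $\widetilde V=\sum_kv_k1_{(0,R_k]}$.
The Cauchy--Schwarz inequality at each point gives
\begin{equation}\label{eq:dec}
\Big\|\sum_kf_k\Big\|_{\widetilde V}^2\le\sum_k\frac{\|f_k\|_{L^2}^2}{v_k}
\qquad\text{if }\supp f_k\subset B_{R_k}.
\end{equation}
Conversely, if $\|f\|_{\widetilde V}<\infty$, the functions
$f_k=v_k1_{B_{R_k}}f/\widetilde V$ satisfy $\sum f_k=f$ and $\sum|f_k|=|f|$,
and they give equality in \eqref{eq:dec}. An arbitrary weight satisfies
\begin{equation}\label{eq:sand}
\sum_kv_k1_{(0,2^k]}\le V\le\sum_kv_k1_{(0,2^{k+1}]}.
\end{equation}
So every compactly supported $f\in L^2(Y)$ with $\|f\|_V<\infty$ has a
decomposition
\begin{equation}\label{eq:std}
f=\sum_kf_k,\qquad \supp f_k\subset B_{2^{k+1}},\qquad
\sum_k\|f_k\|_{L^2}^2/v_k\le\|f\|_V^2 .
\end{equation}
By Lemma \ref{Lem:F}(ii), $\sum\F f_k$ converges uniformly to $\F f$.

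\begin{Lem}\label{Lem:PP}
Let $0\ne f\in L^2(Y)$ be supported in $B_{2R}$, and put $g=\F f$ and
$h=\|g\|*\zeta_R$. Then $h$ is a bounded, smooth, positive symbol. Uniformly in
$R$ and $f$,
\begin{gather}
\|\nabla^jg\|+|\nabla^jh|\le C_jR^jh\quad(j\ge0),\qquad
h(\lambda)\lesssim\jp{R(\lambda-\lambda')}^{N_0+l+1}h(\lambda'),\label{eq:PP1}\\
\|h\|_{L^2(\omega_R)}\lesssim\|f\|_{L^2(Y)}.\label{eq:PP2}
\end{gather}
\end{Lem}

\begin{proof}
Choose a Schwartz function $\phi$ such that convolution with $\phi$ reproduces
the bounded functions with spectrum in $B_3$. Then $g=g*\phi_R$, and
\eqref{eq:PP1} follows from $|\nabla^j\phi|+|\nabla^j\zeta|\le C_j\zeta$ and
Peetre's inequality.

For $0<\varepsilon\le R$, the same argument applies to
$g_\varepsilon=\psi(\varepsilon\,\cdot)g$ and
$h_\varepsilon=\|g_\varepsilon\|*\zeta_R$. On each cube of side $1/R$ the
function $h_\varepsilon^2\omega_R$ is comparable to a constant.
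Therefore, by \eqref{eq:conv},
\[
\int_{E_{\epsilon_0}}\|g_\varepsilon\|^2\omega_R
\lesssim\epsilon_0\int h_\varepsilon^2\omega_R
\lesssim\epsilon_0\int\|g_\varepsilon\|^2\omega_R .
\]
The last integral is finite because $g_\varepsilon$ decreases rapidly.
Fixing $\epsilon_0$ small, we obtain
\[
\int\|g_\varepsilon\|^2\omega_R
\le2\int_{\fa^*\setminus E_{\epsilon_0}}\|g_\varepsilon\|^2\omega_R
\lesssim\int\|g\|^2d\mu=\|f\|_{L^2}^2 .
\]
Let $\varepsilon\to0$ and use \eqref{eq:conv} again.
\end{proof}

Let $\tau$ be a positive Borel measure on $\fa^*$. Let $\sT_Y(\tau,V)$ and
$\sE_Y(\tau,V)$ be the least constants such that
\[
\int\|\F f\|^2d\tau\le\sT_Y\|f\|_V^2,\qquad
\int\Big(\sum_Qc_Q1_Q\Big)^2d\tau\le\sE_Y\sum_Q\frac{c_Q^2\,\mu_Y(Q)}{v_Q}
\]
for all compactly supported $f\in L^2(Y)$ with $\|f\|_V<\infty$, and all
$c_Q\ge0$. By monotone convergence, finite families $(c_Q)$ suffice.

\begin{Prop}\label{Prop:trace}
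$\sT_Y^\natural(\tau,V)\le\sT_Y(\tau,V)\lesssim\sE_Y(\tau,V)
\lesssim\sT_Y^\natural(\tau,V)$, uniformly in $\tau$ and $V$.
\end{Prop}

\begin{proof}
Decompose $f$ by \eqref{eq:std} and put $c_Q=\sup_Q\|\F f_k\|$ for
$Q\in\cD_k$. Then $\|\F f\|\le\sum c_Q1_Q$. Lemma \ref{Lem:PP} with $R=2^k$
and \eqref{eq:om} give $\sum_{Q\in\cD_k}c_Q^2\mu(Q)\lesssim\|f_k\|_{L^2}^2$.
Hence $\sT_Y\lesssim\sE_Y$.

Conversely, take a finite family $(c_Q)$. For a small fixed $\varepsilon$, the
function $\Phi=2\psi(\varepsilon\,\cdot)^2\ge0$ has spectrum in $B_1$ and is at
least $1$ on $[-1,1]^l$. Let $\lambda_Q$ be the center of $Q$ and put
\[
g_k(\lambda)=\sum_{s\in W}\sum_{Q\in\cD_k}c_Q\Phi\big(2^k(s\lambda-\lambda_Q)\big)
\ge\sum_{Q\in\cD_k}c_Q1_Q(\lambda).
\]
The inner sum is at most a constant times
$\big((\sum_{Q\in\cD_k}c_Q1_Q)*\zeta_{2^k}\big)(s\lambda)$. So
$\|g_k\|_{L^2(\mu)}^2\lesssim\sum_{Q\in\cD_k}c_Q^2\mu(Q)$ by \eqref{eq:om} and
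\eqref{eq:conv}. By Lemma \ref{Lem:F}(iii), $g_k=\F f_k$ with $f_k$ invariant
and supported in $B_{2^k}$. The function $f=\sum f_k$ satisfies
$\F f\ge\sum c_Q1_Q$, and $\|f\|_V^2\lesssim\sum c_Q^2\mu(Q)/v_Q$ by
\eqref{eq:dec} and \eqref{eq:sand}. Hence $\sE_Y\lesssim\sT_Y^\natural$.
\end{proof}

A majorant of $\|\F f\|^2$ is of no use for resolvents, whose bounds depend on
cancellation. For them we write $\|\F f\|^2$ exactly as a product of two symbols.

\begin{Lem}\label{Lem:fac}
Let $f=\sum f_k$ be a finite sum, with $0\ne f_k\in L^2(Y)$ supported in
$B_{2^k}$, and put $h_k=\|\F f_k\|*\zeta_{2^k}$. There are smooth real symbols
$e_k$ such that
\[
\|\F f\|^2=\Big(\sum_kh_k\Big)\Big(\sum_ke_k\Big),\qquad
|\nabla^je_k|\le C_j2^{kj}h_k\quad(j\ge0),
\]
where $C_j$ depends only on $j$ and $X$.
\end{Lem}

\begin{proof}
Put $G_k=\sum_{i\le k}\F f_i$, $P_k=\sum_{i\le k}h_i$ and $F_k=G_k/P_k$.
Summing \eqref{eq:PP1} over $i\le k$ gives
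$\|\nabla^jG_k\|+|\nabla^jP_k|\le C_j2^{kj}P_k$. Therefore
\begin{equation}\label{eq:Fk}
\|\nabla^jF_k\|\le C_j2^{kj}\qquad(j\ge0).
\end{equation}
Let $k'$ be the index preceding $k$, with $P_{k'}=0$ and $F_{k'}=0$ if $k$ is
the first one. Define
\[
e_k=P_k\|F_k\|^2-P_{k'}\|F_{k'}\|^2 .
\]
This is $W$-invariant by Lemma \ref{Lem:F}(ii), and the sum of the $e_k$
telescopes to $\|\F f\|^2/\sum h_k$. Since $\F f_k=P_kF_k-P_{k'}F_{k'}$ and
$h_k=P_k-P_{k'}$, we also have
\[
e_k=\operatorname{Re}(\F f_k,F_k+F_{k'})-h_k\operatorname{Re}(F_k,F_{k'}).
\]
The bounds follow from \eqref{eq:PP1}, \eqref{eq:Fk} and the Leibniz rule.
\end{proof}

\section{Time-global smoothing effects}\label{TGSE}
\begin{proof}[Proof of Theorem \ref{Thm:test} and Theorem \ref{Thm:main}$\mathrm{(i)}$]
Put $d\tau_{Y,I}=|p|^21_{a^{-1}(I)}d\mu_Y$. We claim that
\begin{equation}\label{eq:ST}
\sS_Y(V,a,p)=2\pi\sup_I|I|^{-1}\sT_Y(\tau_{Y,I},V),
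\end{equation}
and that the same holds with $\natural$ on both sides.
For bounded $p$ and $V$ this is Theorem \ref{Thm:Kato} with
$\Lambda=V^{1/2}p(D)$, on $L^2(Y)$ or on its invariant subspace.
In general, each side is the supremum over $j$ of its values for
$p1_{\{|p|\le j\}}$ and $\min\{V,j\}$, by Fatou's lemma and monotone
convergence. This proves the claim. By Proposition \ref{Prop:trace},
\begin{equation}\label{eq:SE}
\sS_Y\asymp\sS_Y^\natural\asymp\sup_I|I|^{-1}\sE_Y(\tau_{Y,I},V).
\end{equation}
By duality, $\sE_Y(\tau,V)$ is the constant $C$ of Theorem \ref{Thm:Car} for
$b_Q=v_Q/\mu_Y(Q)$. Theorem \ref{Thm:test} follows.

Now let $V(0+)\le LV(1)$. Replacing $V$ by $\min\{V,V(1)\}$ changes each
constant by a factor of at most $L$, so we may assume $v_k=0$ for $k<0$.
The inequality defining $\sE_Y$ then splits into independent inequalities, one
for each cube of $\cD_0$. On such a cube $\omega_X/\omega_\fu$ is uniformly
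comparable to a constant, by \eqref{eq:GK}. In passing from $\fu$ to $X$ this
constant multiplies both sides of the inequality. Hence
$\sE_X(\tau_{X,I},V)\asymp\sE_\fu(\tau_{\fu,I},V)$. We conclude by
\eqref{eq:SE} and Lemma \ref{Lem:F}(iv).
\end{proof}

For a moderate weight $V$ and a polynomially bounded symbol $M$, let
$\sN_Y(M)$ be the least constant such that
\[
|(M(D)f,f')|\le\sN_Y(M)\|f\|_V\|f'\|_V\qquad(f,f'\in C_c^\infty(Y)).
\]
If $M$ is bounded, this extends by density to all $f,f'$ of finite norm.
The same applies to $\sN_Y^\natural(M)$.

\begin{Prop}\label{Prop:N}
Let $V$ be $L$-moderate and $Y,Z\in\{X,\fu\}$. Then
$\sN_Y(M)\le C\sN_Z^\natural(M)$, where $C$ depends only on $X$ and $L$.
\end{Prop}

\begin{proof}
Let $f\in C_c^\infty(Y)$ be supported in $B_{2^{k_0}}$, $k_0\ge1$.
Put $v_k'=v_k$ for $0\le k<k_0$ and $v_{k_0}'=V(2^{k_0})$. The weight
$\widetilde V=\sum_{k=0}^{k_0}v_k'1_{(0,2^k]}$ satisfies $V\le L\widetilde V$ on
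$(0,2^{k_0}]$, and $\widetilde V(2^{-j}r)\le V(2^{-j}r)\le L^jV(r)$ for $j\ge0$.
By \eqref{eq:dec} and its converse,
\begin{gather}
f=\sum_{k=0}^{k_0}f_k,\qquad\supp f_k\subset B_{2^k},\qquad
\sum_k\|f_k\|_{L^2}^2/v_k'\le L\|f\|_V^2,\label{eq:N1}\\
\Big\|\sum_ku_k\Big\|_V^2\le L^j\sum_k\|u_k\|_{L^2}^2/v_k'
\qquad\text{if }\supp u_k\subset B_{2^{k+j}}\subset Z.\label{eq:N2}
\end{gather}

Assume first that $M$ is bounded. Put $\beta=(\omega_Y/\omega_Z)^{1/2}$.
By \eqref{eq:GK} this is a polynomially bounded symbol with
$|\nabla^j\beta|\le C_j\beta$, and $\beta^2\omega_{Z,R}\asymp\omega_{Y,R}$ for
$R\ge1$. Discard the $f_k$ that vanish. Lemma \ref{Lem:fac} gives
\begin{equation}\label{eq:N3}
(M(D)f,f)_{L^2(Y)}=\int M\Big(\sum_k\beta h_k\Big)\Big(\sum_k\beta e_k\Big)d\mu_Z .
\end{equation}
Let $g_k=\beta h_k$. Since $k\ge0$, Lemma \ref{Lem:PP} yields
\begin{equation}\label{eq:N4}
\|\nabla^jg_k\|_{L^2(\omega_{Z,2^k})}\le C_j2^{kj}\|f_k\|_{L^2}\qquad(j\ge0).
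\end{equation}
Take a radial Schwartz function $\phi$ of integral one, whose inverse Fourier
transform is supported in $B_1$ and is constant near $0$. For every $N$ we have
$\phi-\phi_{1/2}=\Delta^N\Psi$ with $\Psi$ a Schwartz function. Thus
$g_k=\sum_{j\ge0}g_{k,j}$ pointwise, where $g_{k,0}=g_k*\phi_{2^k}$ and
\[
g_{k,j}=g_k*(\phi_{2^{k+j}}-\phi_{2^{k+j-1}})
=4^{-N(k+j)}(\Delta^Ng_k)*\Psi_{2^{k+j}}\qquad(j\ge1).
\]
Each $g_{k,j}$ is a polynomially bounded symbol with spectrum in $B_{2^{k+j}}$.
By \eqref{eq:conv} and \eqref{eq:N4},
$\|g_{k,j}\|_{L^2(\mu_Z)}\le C_N4^{-Nj}\|f_k\|_{L^2}$.
By Lemma \ref{Lem:F}(iii), $g_{k,j}=\F u_{k,j}$ for an invariant function
$u_{k,j}$ on $Z$ supported in $B_{2^{k+j}}$. From \eqref{eq:N1} and
\eqref{eq:N2},
\[
\Big\|\sum_ku_{k,j}\Big\|_V\le C_NL^{(j+1)/2}4^{-Nj}\|f\|_V .
\]
Fix $N$ with $4^N>L^{1/2}$ and sum over $j$. We obtain an invariant function $u$
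on $Z$ with $\F u=\sum\beta h_k$ and $\|u\|_V\le C\|f\|_V$.
The symbols $\beta e_k$ also satisfy \eqref{eq:N4}, so in the same way
$\sum\beta e_k=\F u'$ with $u'$ invariant and $\|u'\|_V\le C\|f\|_V$.
Now \eqref{eq:N3} gives
\[
|(M(D)f,f)_{L^2(Y)}|=|(M(D)u,u')_{L^2(Z)}|\le C\sN_Z^\natural(M)\|f\|_V^2,
\]
and polarization proves the assertion for bounded $M$.

In general, $M_\varepsilon=M\psi(\varepsilon\,\cdot)^2$ is bounded for
$0<\varepsilon\le1$, and
$\sN_Y(M)\le\liminf_{\varepsilon\to0}\sN_Y(M_\varepsilon)$ by dominated
convergence. Let $f\in C_c^\infty(Z)$ be invariant and decompose it as in
\eqref{eq:N1}; the pieces are invariant. By Lemma \ref{Lem:F},
$\psi(\varepsilon D)f_k$ is supported in $B_{2^{k+1}}$. Hence
$\psi(\varepsilon D)f\in C_c^\infty(Z)$, and
$\|\psi(\varepsilon D)f\|_V\le L\|f\|_V$ by \eqref{eq:N2}. So
$\sN_Z^\natural(M_\varepsilon)\le L^2\sN_Z^\natural(M)$, which finishes the proof.
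\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}$\mathrm{(ii)}$]
Put $M_z=q/(a-z)$. By Proposition \ref{Prop:N} and Lemma \ref{Lem:F}(iv), it
suffices to verify the identity
\begin{equation}\label{eq:JN}
\sJ_Y(V,a,q)=\sup_{z\notin\R}\sN_Y(M_z)
\end{equation}
and its version for invariant data. The argument is standard (cf.\ \cite{Ka})
and is the same for both.

The half-lines $t>0$ and $t<0$ can be treated separately, and they correspond
to $\operatorname{Im}z<0$ and $\operatorname{Im}z>0$. We consider $t>0$.
Let $u(t)=q(D)\int_0^te^{i(t-t')a(D)}f(t')dt'$, which is bounded in $L^2(Y)$.
Since $u$ on $(0,t_0)$ depends only on $f$ on $(0,t_0)$, the estimate on
$(0,\infty)$ with a constant $C$ implies the same estimate on every $(0,t_0)$.
Square it and integrate against $2\varepsilon e^{-2\varepsilon t_0}dt_0$.
This shows that it is equivalent to
\[
\|e^{-\varepsilon t}V^{1/2}u\|_{L^2((0,\infty)\times Y)}
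\le C\|e^{-\varepsilon t}V^{-1/2}f\|_{L^2((0,\infty)\times Y)}
\quad\text{for all }\varepsilon>0 .
\]
Put $\tilde f(z)=\int_0^\infty e^{-izt}f(t)dt\in C_c^\infty(Y)$. Then
$\tilde u(z)=iM_z(D)\tilde f(z)$. By Plancherel's theorem in $t$, the last
inequality reads
\[
\int_{\operatorname{Im}z=-\varepsilon}\|V^{1/2}M_z(D)\tilde f(z)\|_{L^2}^2|dz|
\le C^2\int_{\operatorname{Im}z=-\varepsilon}\|\tilde f(z)\|_V^2|dz| .
\]
It holds if $\sN_Y(M_z)\le C$ in the lower half-plane. For the converse, take
$f=e^{iz_0t}\chi(t/t_0)f_0(x)$ with $\operatorname{Im}z_0=-\varepsilon$ and
$0\ne\chi\in C_c^\infty(0,\infty)$, and let $t_0\to\infty$. The integrals
concentrate at $z_0$, and we get
$\|V^{1/2}M_{z_0}(D)f_0\|_{L^2}\le C\|f_0\|_V$.
\end{proof}

We end this section with the norms of \cite{K1}. They are
$\|\jp H^{\pm\delta}Tu\|_{L^2(\fa\times B)}$, where
$T:L^2(X)\to L^2(\fa\times B)$ is the isometry
\[
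Tu(H,b)=\mathrm{const}\int_{\fa^*}e^{i\lambda(H)}\F u(\lambda,b)
\boldsymbol c(\lambda)^{-1}d\lambda .
\]
For $V=\jp r^{-2\delta}$, $\delta>0$, define $\sS_T$ and $\sJ_T$ like $\sS_X$
and $\sJ_X$, with these norms in place of $\|V^{\mp1/2}u\|_{L^2(X)}$.

\begin{Prop}\label{Prop:Radon}
In every rank, $c_{X,\delta}\,\sS_\fa\le\sS_T\le\sS_\fa$ with
$c_{X,\delta}>0$, and $\sJ_T\le\sJ_\fa$.
\end{Prop}

\begin{proof}
The upper bounds follow, as in \cite{K1}, from $TM(D)=M(D_H)T$ and integration
over $B$.

For the lower bound, by symmetry and the triangle inequality, it suffices to
treat data $\phi\in L^2(\fa)$ in the domain of $p(D)$ with $\hat\phi$ supported
in $\overline{\fa_+^*}$. Fix $H_0$ in the open positive chamber of $\fa$.
For $j\ge1$ let $\varphi_j\in L^2(X)$ be the $K$-invariant function with
$\widehat{T\varphi_j}=e^{ij\lambda(H_0)}\hat\phi$ on $\fa_+^*$.
Since $\F\varphi_j$ and $|\boldsymbol c|$ are $W$-invariant,
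\[
T\varphi_j(H)=\sum_{s\in W}\phi^s(H+jsH_0),\qquad
\phi^1=\phi,\quad|\widehat{\phi^s}(s\lambda)|=|\hat\phi(\lambda)|,
\]
with $\phi^s$ independent of $j$. In particular
$\|\varphi_j\|^2=|W|\|\phi\|^2$.

We test the estimate on $\varphi_j(g_j^{-1}x)$, where $g_j=\exp(jH_0)$.
For $K$-invariant $u$, this translation changes $Tu(H)$ into
$e^{\rho(A)}Tu(H-A)$ with $A=A(g_j\cdot o,b)$. The substitution
$b=g_j\cdot b'$ turns $e^{2\rho(A)}db$ into $db'$.
Almost every $b'$ is the image of the base point of $B$ under an element
$\bar n$ of the opposite nilpotent group $\bar N$. For such $b'$, with
$\mathbf H:G\to\fa$ the Iwasawa projection,
\[
r_j(b'):=A(g_j\cdot o,g_j\cdot b')-jH_0
=\mathbf H(g_j\bar ng_j^{-1})-\mathbf H(\bar n)\longrightarrow
r(b'):=-\mathbf H(\bar n).
\]
With $u^s(t)=p(D)e^{ita(D)}\phi^s$, the estimate becomes
\[
\int_\R\!\int_B\!\int_\fa\jp{H+r_j(b')}^{-2\delta}
\Big|\sum_su^s\big(t,H+j(sH_0-H_0)\big)\Big|^2dH\,db'dt
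\le|W|\,\sS_T\|\phi\|^2 .
\]
For fixed $t$ and $b'$, the terms with $s\ne1$ tend to zero in the weighted
norm as $j\to\infty$. We conclude by Fatou's lemma and the inequality
$\int_B\jp{H+r(b')}^{-2\delta}db'\ge c\jp H^{-2\delta}$.
\end{proof}

\section{Smoothing effects for differential and elliptic operators}\label{APP}
In this section $\mu=\mu_X$.

\begin{proof}[Proof of Corollary \ref{Cor:poly}]
(i) On a line parallel to the $i$-th axis, $a$ is constant or takes each value
at most $d$ times. Hence $\int|\partial_ia|1_I(a)\,d\lambda_i\le d|I|$.
By \eqref{eq:om}, for $Q\in\cD_k$,
\[
\tau_I(Q)\le l\,d\,|I|\,2^{-k(l-1)}\sup_Q\omega\lesssim d\,|I|\,2^k\mu(Q).
\]
So the supremum in Theorem \ref{Thm:test} is $\lesssim d\sum_kv_k2^k$, and
$\sum_kv_k2^k\le\int_0^\infty V$ by \eqref{eq:sand}.

(ii) We may assume $1/2<\delta\le1$. By Theorem \ref{Thm:main}(ii),
\eqref{eq:JN} and the unitary map in the proof of Lemma \ref{Lem:F}, it suffices
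to bound
\[
\int_{\fa^*}\frac{q}{a-z}\hat F\,\overline{\hat F'}\,d\lambda
=|W|\sum_{i=1}^l\int_{\fa^*}\frac{\partial_ia}{a-z}
\,\hat F_i\,\overline{\hat F'}\,d\lambda,\qquad
\hat F_i=1_{\fa_+^*}\xi_i\hat F,
\]
by $Cd\|\jp H^\delta F\|_{L^2}\|\jp H^\delta F'\|_{L^2}$ for odd
$F,F'\in C_c^\infty(\fa)$.

An odd function in $H^1(\fa^*)$ restricts to an element of $H_0^1(\fa_+^*)$.
By Hardy's inequality for each wall, multiplication by $\xi_i$ is bounded on
$H_0^1(\fa_+^*)$. Thus the projection onto odd functions, followed by
multiplication by $1_{\fa_+^*}\xi_i$, is bounded on $L^2(\fa^*)$ and on
$H^1(\fa^*)$. By interpolation,
$\|\jp H^\delta F_i\|_{L^2}\lesssim\|\jp H^\delta F\|_{L^2}$.

We now follow Agmon \cite{Ag}. As a function of $\lambda_i$, the quotient
$\partial_ia/(a-z)$ is a sum of at most $d$ terms $(\lambda_i-z')^{-1}$ with
$z'\notin\R$. Each of them has a convolution kernel bounded by $1$. So the
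$i$-th integral is at most $Cd$ times the product of the norms of $F_i$ and $F'$
in $L^1(\R_{H_i};L^2(\R^{l-1}))$. Since $\delta>1/2$, these norms are
controlled by the weighted ones.
\end{proof}

From now on constants may depend on $\eta$. In polar coordinates
$\lambda=r\theta$, $\theta\in\Gamma=\{\eta=1\}$, we have
$d\lambda=r^{l-1}dr\,d\theta$ for a finite measure $d\theta$. Let $\tau^r$ be
the measure $r^{l-1}\omega(r\theta)d\theta$ on $r\Gamma$. By \eqref{eq:GK} its
mass is $\asymp\kappa(r)$. Since $\kappa$ is increasing and doubling,
$\mu(\{\eta\le r\})\asymp r\kappa(r)$, and \eqref{eq:sand} gives
\begin{equation}\label{eq:Theta}
\Theta_V(r)\asymp\sum_kv_k\vartheta(2^k,r),\qquad
\vartheta(R,r)=R\min\Big\{1,\frac{\kappa(r)}{\kappa(1/R)}\Big\}.
\end{equation}
Fix $\chi\in C_c^\infty(1/4,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,2]$.
For $r>0$ and compactly supported $f\in L^2(X)$ put
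\[
G_f(s)=\chi(s/r)\big(s^{l-1}\omega(s\theta)\big)^{1/2}\F f(s\theta,b)
\in L^2(\Gamma\times B),
\]
and let $\hat G_f$ be its Fourier transform in $s\in\R$.

\begin{Lem}\label{Lem:W}
$\|\hat G_f\|_{L^1(\R;L^2(\Gamma\times B))}^2\lesssim\Theta_V(r)\|f\|_V^2$
whenever $\|f\|_V<\infty$, uniformly in $r$ and $V$.
\end{Lem}

\begin{proof}
First let $f$, $R$ and $h$ be as in Lemma \ref{Lem:PP}. On $\{\eta\le4/R\}$ the
function $h$ is comparable to a constant. So \eqref{eq:PP2} implies
\begin{equation}\label{eq:low}
\int_{\eta\le4r}h^2d\mu\lesssim
\min\Big\{1,\frac{Rr\kappa(r)}{\kappa(1/R)}\Big\}\|f\|_{L^2}^2 .
\end{equation}
By \eqref{eq:GK},
$|s\partial_s\omega(s\theta)^{1/2}|\lesssim\omega(s\theta)^{1/2}$.
Carlson's inequality and \eqref{eq:PP1} then give
\[
\|\hat G_f\|_{L^1}^2\lesssim\|G_f\|_{L^2}\|\partial_sG_f\|_{L^2}
\lesssim\Big(R+\frac1r\Big)\int_{\eta\le4r}h^2d\mu
\lesssim\vartheta(R,r)\|f\|_{L^2}^2 .
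\]
For general $f$, apply this to each term of \eqref{eq:std}, and use the
Cauchy--Schwarz inequality and \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:ell}]
(i) Put $t_f(r)=\int\|\F f\|^2d\tau^r$. By \eqref{eq:ST} and Lebesgue's
differentiation theorem,
\[
\sS_X=2\pi\sup_{\|f\|_V\le1}\esssup_{r}\frac{|p_0(r)|^2}{a_0'(r)}t_f(r)
=2\pi\esssup_r\frac{|p_0(r)|^2}{a_0'(r)}\sT_X(\tau^r,V).
\]
The suprema may be exchanged because the $t_f$ are continuous, so a countable
subfamily has the same pointwise supremum. It remains to show that
$\sT_X(\tau^r,V)\asymp\Theta_V(r)$. The upper bound follows from Lemma
\ref{Lem:W}, since $t_f(r)=\|G_f(r)\|^2$.

The cubes of $\cD_k$ that meet $r\Gamma$ lie in $\{|\eta-r|\le C2^{-k}\}$.
The $\mu$-measure of this set is
$\lesssim2^{-k}\kappa(\max\{r,2^{-k}\})=\kappa(r)/\vartheta(2^k,r)$.
For $k$ in a finite set, put $c_Q=v_k\vartheta(2^k,r)$ on these cubes, and put
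$c_Q=0$ otherwise. Let $\Theta$ be the corresponding partial sum in
\eqref{eq:Theta}. Then
\[
\int\Big(\sum c_Q1_Q\Big)^2d\tau^r\asymp\Theta^2\kappa(r),\qquad
\sum c_Q^2\mu(Q)/v_Q\lesssim\Theta\,\kappa(r).
\]
Hence $\sE_X(\tau^r,V)\gtrsim\Theta_V(r)$, and Proposition \ref{Prop:trace}
gives the lower bound.

(ii) Note that $q=\eta^m/V(1/\eta)$. By (i), $\sS_X(V,\eta^m,q^{1/2})$ is finite
if and only if
\begin{equation}\label{eq:crit}
\sup_{r>0}\ r\,\Theta_V(r)/V(1/r)<\infty .
\end{equation}
Finiteness of $\Theta_V$ requires $\sigma<n/2$ and $\delta>1/2$. The quotient in
\eqref{eq:crit} is bounded below by a multiple of
\[
r^{1-2\sigma}\int_{1/r}^1s^{-2\sigma}ds\quad(r\ge1),\qquad
r^{\nu-2\delta}\int_1^{1/r}s^{\nu-1-2\delta}ds\quad(r\le1).
\]
So \eqref{eq:crit} also requires $\sigma>1/2$ and $\delta<\nu/2$.
Conversely, under \eqref{eq:range} there is $\epsilon>0$ such that, for
$s\le s'$,
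\begin{equation}\label{eq:pow}
s'V(s')\lesssim\Big(\frac s{s'}\Big)^{\epsilon}sV(s),\qquad
\frac{sV(s)}{\kappa(1/s)}\lesssim
\Big(\frac s{s'}\Big)^{\epsilon}\frac{s'V(s')}{\kappa(1/s')} .
\end{equation}
Splitting the integral $\Theta_V(r)$ at $s=1/r$ gives \eqref{eq:crit}.
This proves the last assertion of (ii).

If $z$ is the center of $I$ plus $i|I|/2$, then
$\operatorname{Im}(\eta^m-z)^{-1}\ge|I|^{-1}1_I(\eta^m)$. So \eqref{eq:res}
implies $\sS_X(V,\eta^m,q^{1/2})<\infty$ by \eqref{eq:ST}, and hence
\eqref{eq:range}.

Finally assume \eqref{eq:range} and put $r=|z|^{1/m}$. The form in
\eqref{eq:res} is the sum of
\[
I_1=\int_0^\infty\frac{s^m}{s^m-z}\frac{\|G_f(s)\|^2}{V(1/s)}ds,\qquad
I_2=\int\frac{(1-\chi(\eta/r)^2)\eta^m}{\eta^m-z}
\frac{\|\F f\|^2}{V(1/\eta)}d\mu .
\]
Insert in $I_1$ a factor $\tilde\chi(s/r)$, where
$\tilde\chi\in C_c^\infty(0,\infty)$ equals $1$ on $\supp\chi$. Then
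\[
I_1=\frac1{V(1/r)}\int M(s/r)\|G_f(s)\|^2ds,\qquad
M(s)=\frac{\phi(s)}{s^m-z/|z|},
\]
where $\phi$ stays in a bounded subset of $C_c^\infty(0,\infty)$.
We claim that $\hat M$ is uniformly bounded. This is clear if $z/|z|$ is away
from $1$. Otherwise $z/|z|=z_1^m$ with $z_1\notin\R$ near $1$, and
$(s^m-z_1^m)^{-1}=(mz_1^{m-1})^{-1}(s-z_1)^{-1}+O(1)$ on $\supp\tilde\chi$.
The claim follows, because the Fourier transform of $(s-z_1)^{-1}$ is bounded by
$2\pi$ and $\hat\phi$ is bounded in $L^1$.
By Lemma \ref{Lem:W} and \eqref{eq:crit},
\[
|I_1|\lesssim\frac r{V(1/r)}\|\hat G_f\|_{L^1}^2\lesssim\|f\|_V^2 .
\]

The first fraction in $I_2$ is uniformly bounded. So it remains to prove
\begin{equation}\label{eq:Pitt}
\int\frac{\|\F f\|^2}{V(1/\eta)}\,d\mu\lesssim\|f\|_V^2,
\end{equation}
which for $\sigma=\delta$ is contained in the Stein--Weiss inequality of
\cite{KRZ}. Decompose $f$ by \eqref{eq:std}. From \eqref{eq:low},
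\eqref{eq:pow} and $v_k\le V(2^k)$ we get
\[
\int_{2^{-j}\le\eta<2^{1-j}}\frac{\|\F f_k\|^2}{V(1/\eta)}d\mu
\lesssim\frac{V(2^k)}{V(2^j)}
\min\Big\{1,\frac{2^{k}\kappa(2^{-j})}{2^{j}\kappa(2^{-k})}\Big\}
\frac{\|f_k\|_{L^2}^2}{v_k}
\lesssim2^{-\epsilon|j-k|}\frac{\|f_k\|_{L^2}^2}{v_k}.
\]
The triangle inequality in $k$ and Young's inequality on $\ell^2(\mathbb Z)$
give \eqref{eq:Pitt}.
\end{proof}

\end{document}
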